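\documentclass[11pt]{article}
\usepackage[a4paper,margin=25mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{microtype,setspace}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathcal P}
\newcommand{\LL}{\mathcal L}
\DeclareMathOperator{\Arg}{Arg}
\DeclareMathOperator{\im}{Im}
\title{Infinite log-concavity along lattice lines}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\setstretch{1.15}
\maketitle

\begin{abstract}
Let $f$ be a product of affine forms with nonnegative coefficients in any
number of variables. We prove that the coefficients of $f$ on a lattice
line generate a polynomial with only real zeros whenever the direction of
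the line has at most one negative entry. In particular, the diagonal of
$f$ is real-rooted. In at most four variables, the conclusion holds on
every line. These statements are cases of a theorem on weighted integer
flows. It holds on every graph when the direction has at most two sources
or at most two sinks, and in every direction when the graph is planar.
By Br\"and\'en's preservation theorem, all these sequences are infinitely
log-concave. The proof attaches a sign to each edge at a supposed nonreal
zero and compares the signs of adjacent edges.
\end{abstract}

\noindent\textbf{2020 Mathematics Subject Classification.}
Primary 26C10; Secondary 05A20, 05C21.

\smallskip
\noindent\textbf{Keywords.}
Infinite log-concavity, real-rootedness, products of linear forms,
integer flows, compatible polynomials.

\section{Introduction}

Given a finitely supported nonnegative sequence
$\mathbf a=(a_k)_{k\in\ZZ}$, put
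\[
 (\LL\mathbf a)_k=a_k^2-a_{k-1}a_{k+1}.
\]
The sequence is \emph{infinitely log-concave} if all its iterates under
$\LL$ are nonnegative. Boros and Moll \cite[p.~157]{BM} conjectured this
property for two families: the coefficient sequences arising from their
quartic integral, and the rows of Pascal's triangle.

Both conjectures were resolved through real zeros. Let $\PP$ consist of
the zero polynomial and the Laurent polynomials
\[
 Ct^s\prod_{i=1}^r(1+x_it),\qquad C,x_i>0,\quad s\in\ZZ,\quad r\ge0.
\]
Br\"and\'en \cite{Branden} proved that
\begin{equation}\label{eq:branden}
 \sum_ka_kt^k\in\PP\quad\Longrightarrow\quad
 \sum_k(\LL\mathbf a)_kt^k\in\PP,
\end{equation}
which settles the case of Pascal's triangle. Xie and Zhang \cite{XZ}
settled the other case by showing that the first iterate of a Boros--Moll
sequence has its generating polynomial in $\PP$. Xie, Zhang, and Zhang
\cite{XZZ} have since treated several more families by analytic estimates
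and finite verification.

A row is only one of the lines through an array of numbers. McNamara and
Sagan \cite{MS} asked which other lines of Pascal's triangle are
infinitely log-concave. Yu \cite{Yu} proved that its transversals generate
polynomials in $\PP$, as Su and Wang \cite{SW} had conjectured, and
Br\"and\'en and Chasse \cite{BC} treated the columns. Kornev
\cite[Corollary~4.3.1]{Kornev} recently proved real-rootedness on every
lattice line for the absolute values of the coefficients of a Harnack
polynomial. Pylyavskyy \cite{Pyl} obtained a coefficientwise strengthening
for dimers on a torus. All these arrays are two-dimensional.

We study the same question in arbitrary dimension. A \emph{weight} is a
finitely supported function $w$ on $\ZZ$ with $\sum_jw(j)t^j\in\PP$.
Binomial coefficients are weights, and so are the iterates
$\LL^r\mathbf a$, $r\ge1$, of the Boros--Moll sequences, by \cite{XZ} and
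\eqref{eq:branden}. Let $G=(V,E)$ be a finite directed graph, with loops
and parallel edges allowed, and give each edge $e$ a weight $w_e$. The
\emph{excess} $\partial\varphi\in\ZZ^V$ of a flow $\varphi\in\ZZ^E$ is its
outflow minus its inflow at each vertex. Define
\[
 K(\beta)=\sum_{\partial\varphi=\beta}\ \prod_{e\in E}w_e(\varphi_e)
 \qquad(\beta\in\ZZ^V).
\]
These arrays include the coefficients of every product of linear forms
with nonnegative coefficients. They also count orientations with given
outdegrees and zero-one matrices with given margins.

Barvinok \cite{Barvinok} asked whether weighted numbers of contingency
tables and flows are log-concave as functions of the margins. The case of
lines was settled recently in the work of Leake and Mohammadi Yekta
\cite{LM}. Less is known about real zeros. The generating function of $K$
is a stable polynomial divided by a monomial, so the closure properties of
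stability \cite{BB} give real-rootedness on lines parallel to a difference
of two coordinate vectors. When $G$ consists of disjoint edges,
real-rootedness follows from Mal\'o's theorem on Hadamard products
\cite{Malo}. Neither argument covers a general graph in a direction that
moves many coordinates at once.

For a direction $d\in\ZZ^V$, call $v$ a \emph{source} if $d_v>0$ and a
\emph{sink} if $d_v<0$. Our main result is the following.

\begin{theorem}\label{thm:flows}
Let $\beta,d\in\ZZ^V$ with $d\ne0$. Suppose that either
\begin{enumerate}
\item[\rm(i)] $d$ has at most two sources or at most two sinks, or
\item[\rm(ii)] $G$ is planar.
\end{enumerate}
Then, for every choice of weights,
\[
 \sum_{k\in\ZZ}K(\beta+kd)\,t^k\in\PP.
\]
\end{theorem}

In (i), the graph is arbitrary, as are the entries of $d$ and the number
of terminals of the other kind. The hypothesis on the weights is
necessary, as a single edge shows.

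The proof passes through a dual statement, which has no restriction on the
graph or the direction. Let $H$ be a finite directed graph whose edge $e$
has tail $e^+$ and head $e^-$. A \emph{height function} is an
integer-valued function $h$ on the vertices, taken modulo additive
constants. Given integers $b_e,c_e$, put
\begin{equation}\label{eq:forms}
 \ell_e(h,k)=h(e^+)-h(e^-)+b_e+c_ek.
\end{equation}

\begin{theorem}\label{thm:heights}
For every graph $H$, all integers $b_e,c_e$, and all weights $w_e$,
\[
 \sum_{k\in\ZZ}t^k\sum_h\prod_ew_e\bigl(\ell_e(h,k)\bigr)\in\PP,
\]
provided that only finitely many pairs $(h,k)$ contribute a nonzero term.
\end{theorem}

Log-concavity for height functions with convex potentials goes back to
Sheffield \cite{Sheffield}. Real-rootedness allows us to apply
\eqref{eq:branden} as well.

\begin{corollary}\label{cor:main}
Each of the following sequences, indexed by $k$, has its generating
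polynomial in $\PP$. So do all its iterates under $\LL$. In particular,
it is infinitely log-concave.
\begin{enumerate}
\item[\rm(a)] The coefficients $[y^{\alpha+kd}]f$ of
\[
 f=\prod_{i=1}^m(a_{i0}+a_{i1}y_1+\cdots+a_{in}y_n),\qquad a_{ij}\ge0,
\]
where $\alpha,d\in\ZZ^n$, $d\ne0$, and either $d$ has at most one negative
entry or $n\le4$.
\item[\rm(b)] The numbers of orientations of a graph with outdegree vector
$\alpha+kd$, where $d\ne0$ and condition {\rm(i)} or {\rm(ii)} holds.
\item[\rm(c)] The numbers of zero-one matrices with row sums $r+k\rho$ and
column sums $s+k\gamma$, where $\rho,\gamma$ are nonnegative integer
vectors and $\gamma$ has one or two nonzero entries.
\item[\rm(d)] The numbers of $k$-regular spanning subgraphs of a nonempty
planar bipartite graph.
\item[\rm(e)] The multiple binomial sums
$\sum_h\prod_e\binom{n_e}{\ell_e(h,k)}$ with fixed integers $n_e\ge0$,
whenever only finitely many pairs $(h,k)$ contribute.
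\end{enumerate}
\end{corollary}

Taking $\alpha=0$ and $d=(1,\ldots,1)$ in (a) shows that the diagonal of
$f$ is real-rooted in any number of variables. This fails for general
multiaffine factors: the diagonal of $(1+y_1y_2)(1+y_2y_3)(1+y_3y_1)$ is
$1+t^2$.

We expect Theorem~\ref{thm:flows} to hold without conditions (i) and (ii),
but we have not proved this. Proposition~\ref{prop:flows} reduces the
general case to bipartite graphs whose edges join sources to sinks. The
smallest case left open is $K_{3,3}$ with parallel edges.

To prove the theorems, we factor the weights so that every edge takes only
the values $0$ and $1$. At a nonreal zero of a smallest counterexample, the
two values of an edge give cancelling contributions. Their continuous
arguments differ by an odd multiple of $\pi$, and the sign of this
difference becomes the sign of the edge. Two edges have opposite signs if
forcing them to be equal gives a smaller system of the same kind. For
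height functions, this rules out vertices of degree three or more. For
flows, it forces every edge to join a source to a sink. We borrow the
notion of compatible polynomials from Chudnovsky and Seymour \cite{CS}.
Controlling arguments of restricted partition functions by induction is an
idea found in Heilmann and Lieb \cite{HL} and in Barvinok's book
\cite{BarvinokBook}.

Section~\ref{sec:reduction} introduces the signs and states two
propositions about smallest counterexamples. These are proved in
Sections~\ref{sec:heights} and~\ref{sec:flows}. In
Section~\ref{sec:proofs} we deduce the results stated above.

\section{Reduction to two propositions}\label{sec:reduction}

Put $\Omega=\mathbb C\setminus(-\infty,0]$. A nonzero Laurent polynomial
with nonnegative coefficients belongs to $\PP$ exactly when it has no zero
in $\Omega$. For such a polynomial $P$, let $\arg P$ be the continuous
argument on $\Omega$ that vanishes on $(0,\infty)$. We write $\Arg$ for
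the principal argument of a complex number.

Call $P,Q\in\PP$ \emph{compatible} if $P+aQ\in\PP$ for every $a>0$.

\begin{lemma}\label{lem:compatible}
Let $P,Q$ be nonzero and compatible. At every point of $\Omega$, we have
$|\arg Q-\arg P|<\pi$, and $\arg(P+Q)$ lies weakly between $\arg P$ and
$\arg Q$.
\end{lemma}
\begin{proof}
By compatibility, $R=Q/P$ takes no value in $(-\infty,0]$ on $\Omega$.
Hence $\Arg R$ and $\Arg(1+R)$ are continuous there. Both vanish on
$(0,\infty)$, so
\[
 \arg Q-\arg P=\Arg R,\qquad \arg(P+Q)-\arg P=\Arg(1+R).
\]
The number $\Arg(1+R)$ lies weakly between $0$ and $\Arg R$.
\end{proof}

We work with two kinds of \emph{systems}. Each has a finite directed graph
with edge set $E$ and a number $x_e>0$ for every edge.

A \emph{height system} has, in addition, the forms \eqref{eq:forms} and a
finite list of equations
\begin{equation}\label{eq:equation}
 h(v)-h(v')+b+ck=0\qquad(b,c\in\ZZ),
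\end{equation}
where $v=v'$ is allowed. Its configurations are the pairs $(h,k)$ that
satisfy these equations and for which $\varphi_e:=\ell_e(h,k)$ lies in
$\{0,1\}$ for every edge. We require the set of configurations to be
finite.

A \emph{flow system} has vectors $\beta,d\in\ZZ^V$ with $d\ne0$. Its
configurations are the pairs $(\varphi,k)\in\{0,1\}^E\times\ZZ$ with
$\partial\varphi=\beta+kd$. There are finitely many, since $\varphi$
determines $k$.

In either case, set
\[
 Z(t)=\sum_{\text{configurations}}t^k\prod_{e\in E}x_e^{\varphi_e}.
\]
Let $Z^e_i$ be the part of this sum with $\varphi_e=i$. For $e\ne f$, let
$Z^{ef}_{ij}$ be the part with $\varphi_e=i$ and $\varphi_f=j$.

Two operations preserve the kind of a system.

\smallskip
\noindent\emph{Reversal.} Reverse the edge $e$, and replace $\varphi_e$ by
$1-\varphi_e$ and $x_e$ by $1/x_e$. In a height system this replaces
$(b_e,c_e)$ by $(1-b_e,-c_e)$. In a flow system it changes $\beta$. Up to
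the common factor $1/x_e$, reversal preserves $Z$ and interchanges $Z^e_0$
with $Z^e_1$.

\smallskip
\noindent\emph{Conditioning.} To impose $\varphi_e=i$, delete $e$. In a
height system, add the equation $\ell_e=i$. In a flow system, subtract
from $\beta$ the excess of $i$ units on $e$. The new polynomial is
$x_e^{-i}Z^e_i$.

\smallskip
Call a system \emph{critical} if $Z\notin\PP$, while every system of the
same kind with fewer edges has its polynomial in $\PP$. For flow systems,
this comparison is made with $V$ and $d$ fixed. Reversal preserves
criticality.

Consider a critical system. Since $Z$ has nonnegative coefficients, it has
a nonreal zero. Fix one such zero $\zeta$ with $\im\zeta>0$. Arguments
will be evaluated at $\zeta$ from now on. By conditioning,
$Z^e_0,Z^e_1\in\PP$. Neither is the zero polynomial, since their sum is
not in $\PP$. Thus
\[
 Z^e_1(\zeta)=-Z^e_0(\zeta)\ne0,
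\]
and $\arg Z^e_1-\arg Z^e_0$ is an odd multiple of $\pi$. Let
$\sigma_e\in\{1,-1\}$ be its sign. Then
\begin{equation}\label{eq:sign}
 \sigma_e\bigl(\arg Z^e_1-\arg Z^e_0\bigr)\ge\pi.
\end{equation}
Reversing $e$ changes $\sigma_e$ and leaves the other signs unchanged.

Conditioning on one edge and varying the number attached to another also
shows that, for $i,j\in\{0,1\}$,
\begin{equation}\label{eq:sides}
 Z^{ef}_{i0},Z^{ef}_{i1}\ \text{are compatible},\qquad
 Z^{ef}_{0j},Z^{ef}_{1j}\ \text{are compatible}.
\end{equation}

\begin{lemma}\label{lem:sign}
Let $e,f$ be distinct edges of a critical system, and suppose that
$Z^{ef}_{00}$ and $Z^{ef}_{11}$ are compatible. Then $Z^{ef}_{10}$ and
$Z^{ef}_{01}$ are nonzero,
\[
 \sigma_e\bigl(\arg Z^{ef}_{10}-\arg Z^{ef}_{01}\bigr)\ge\pi,
 \qquad\text{and}\qquad \sigma_f=-\sigma_e.
\]
\end{lemma}
\begin{proof}
Omit the superscript $ef$. We have $Z^e_1=Z_{10}+Z_{11}$ and
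$Z^e_0=Z_{00}+Z_{01}$. By \eqref{eq:sides} and
Lemma~\ref{lem:compatible}, the argument of each sum lies between the
least and greatest arguments of its nonzero summands. Therefore
\eqref{eq:sign} gives indices $i,j$ such that $Z_{1i}$ and $Z_{0j}$ are
nonzero and
\[
 \sigma_e(\arg Z_{1i}-\arg Z_{0j})\ge\pi.
\]
By Lemma~\ref{lem:compatible}, these two polynomials are not compatible.
Three of the four possible pairs are compatible, by \eqref{eq:sides} and
the hypothesis. Hence $(i,j)=(0,1)$, which proves the first two
assertions.

Interchanging $e$ and $f$ gives
$\sigma_f(\arg Z_{01}-\arg Z_{10})\ge\pi$. Thus $\sigma_f=-\sigma_e$.
\end{proof}

The main results rest on the following two propositions, proved in
Sections~\ref{sec:heights} and~\ref{sec:flows}, respectively.

\begin{proposition}\label{prop:heights}
There is no critical height system. Consequently, $Z\in\PP$ for every
height system.
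\end{proposition}

\begin{proposition}\label{prop:flows}
In a critical flow system, every edge joins a source of $d$ to a sink of
$d$.
\end{proposition}

\section{Height functions}\label{sec:heights}

We use the theorem of Aissen, Schoenberg, and Whitney \cite{ASW}. It states
that a finitely supported real sequence $(a_k)$ satisfies
$\sum_ka_kt^k\in\PP$ if and only if all minors of the Toeplitz matrix
$(a_{i-j})_{i,j\in\ZZ}$ are nonnegative. The next lemma is a standard
consequence.

\begin{lemma}\label{lem:section}
If $\sum_ka_kt^k\in\PP$, then $\sum_ka_{b+ck}t^k\in\PP$ for all integers
$b$ and $c\ne0$.
\end{lemma}
\begin{proof}
For $c>0$, the matrix $(a_{b+c(i-j)})$ is the submatrix of $(a_{i-j})$
with rows $b+ci$ and columns $cj$. For $c<0$, use also the invariance of
$\PP$ under $t\mapsto1/t$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:heights}]
Suppose that a critical height system exists. We first remove its
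equations \eqref{eq:equation}, one at a time. If $v\ne v'$, substitute
$h(v)=h(v')-b-ck$ everywhere. This identifies two vertices and preserves
the shape of every form and every other equation. It changes neither $Z$
nor the number of edges. If $v=v'$, the equation either holds identically
or allows at most one value of $k$. The latter would make $Z$ a monomial
or zero, which is impossible. We may therefore assume that there are no
equations.

There are no loops either. A loop $e$ with $c_e=0$ has constant value, so
one of $Z^e_0,Z^e_1$ would vanish identically. A loop with $c_e\ne0$
confines $k$ to at most two consecutive integers, so $Z$ would belong to
$\PP$.

Suppose that three edges meet at a vertex $u$. By reversal, we may assume
that $u$ is the tail of all three. For any two of them, say $e$ and $f$,
the condition $\ell_e=\ell_f$ reads
\[
 h(f^-)-h(e^-)+(b_e-b_f)+(c_e-c_f)k=0.
\]
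This is an equation of type \eqref{eq:equation}. Add it to the system,
delete $f$, and replace $x_e$ by $ax_ex_f$, where $a>0$. The resulting
configurations are exactly the old ones with $\varphi_e=\varphi_f$. We
obtain a height system with fewer edges and with polynomial
\[
 Z^{ef}_{00}+aZ^{ef}_{11}.
\]
Hence $Z^{ef}_{00}$ and $Z^{ef}_{11}$ are compatible, and
Lemma~\ref{lem:sign} gives $\sigma_f=-\sigma_e$. Three signs cannot be
pairwise opposite. Thus every vertex has degree at most two.

The set of configurations is finite and nonempty. The graph is therefore
connected, since otherwise we could translate $h$ on one component. It is
not a tree, since on a tree there are configurations for every $k$. So it
is a cycle, which we orient cyclically by reversals.

Put $b=\sum_eb_e$ and $c=\sum_ec_e$. Configurations now correspond
bijectively to pairs $(\varphi,k)\in\{0,1\}^E\times\ZZ$ with
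$\sum_e\varphi_e=b+ck$. Finiteness forces $c\ne0$. Writing
$\prod_e(1+x_et)=\sum_ja_jt^j$, we obtain
\[
 Z(t)=\sum_ka_{b+ck}t^k.
\]
By Lemma~\ref{lem:section}, $Z\in\PP$, a contradiction.

If some height system had $Z\notin\PP$, one with the fewest edges would be
critical. This proves the second assertion.
\end{proof}

\section{Flows between sources and sinks}\label{sec:flows}

Throughout this section, fix a critical flow system and its zero $\zeta$.
There are no loops, since deleting a loop $e$ only divides $Z$ by $1+x_e$.
Reversal does not change the ends of an edge, so we may assume that
\begin{equation}\label{eq:positive}
 \sigma_e=1\qquad\text{for every edge }e.
\end{equation}

\subsection{Adjacent edges}

\begin{lemma}\label{lem:adjacent}
No vertex is both a head and a tail. If distinct edges $e,f$ have a common
end, then $Z^{ef}_{00}$ and $Z^{ef}_{11}$ are nonzero and
\begin{equation}\label{eq:gap}
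 \arg Z^{ef}_{11}-\arg Z^{ef}_{00}\ge\pi.
\end{equation}
\end{lemma}
\begin{proof}
We begin with an observation that does not use \eqref{eq:positive}.
Suppose that one of $e,f$ runs from $u$ to $v$ and the other from $v$ to
$u'$. Replace them by a single edge from $u$ to $u'$, carrying the number
$ax_ex_f$ with $a>0$. The new edge may be a loop. When
$\varphi_e=\varphi_f$, the two old edges contribute zero to the excess at
$v$. Hence the new flow system has polynomial $Z^{ef}_{00}+aZ^{ef}_{11}$.
It has the same $V$ and $d$ and fewer edges. Thus $Z^{ef}_{00}$ and
$Z^{ef}_{11}$ are compatible, and Lemma~\ref{lem:sign} applies to $e,f$.

In particular, such edges have opposite signs. By \eqref{eq:positive}, no
vertex is both a head and a tail.

Two edges $e,f$ with a common end must now both leave it or both enter it.
Reverse $f$, and apply the observation and Lemma~\ref{lem:sign}. This
reversal preserves $\sigma_e=1$ and replaces the second subscript $j$ by
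$1-j$. In the original notation, the conclusion of that lemma is
\eqref{eq:gap}.
\end{proof}

\begin{lemma}\label{lem:unequal}
Let $u$ be a vertex incident with at least one edge. Some configuration
has $\varphi_e=1$ and $\varphi_f=0$ for two edges $e,f$ at $u$.
\end{lemma}
\begin{proof}
Suppose that the edges at $u$ have a common value in every configuration.
Both values occur, since $Z^e_0$ and $Z^e_1$ are nonzero. By
Lemma~\ref{lem:adjacent}, these edges all leave $u$ or all enter $u$. The
excess $\beta_u+kd_u$ therefore takes exactly two values. It follows that
$d_u\ne0$ and that $k$ takes exactly two values, say $k_0<k_1$.

For an integer $k$ between $k_0$ and $k_1$, a convex combination of two
configurations gives a flow with values in $[0,1]$ and excess $\beta+kd$.
The integrality theorem for network flows \cite[Chapter~11]{Schrijver}
states that a flow problem with integer capacities and excesses has an
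integer solution whenever it has a real one. Hence $k$ also occurs in a
configuration. Thus $k_1=k_0+1$ and $Z\in\PP$, a contradiction.
\end{proof}

\subsection{The balance at a vertex}

\begin{proof}[Proof of Proposition~\ref{prop:flows}]
Let $u$ be a vertex incident with at least one edge. Put $\varepsilon=1$
if the edges at $u$ leave it, and $\varepsilon=-1$ if they enter it. It
suffices to prove that $\varepsilon d_u>0$.

Choose an edge $e$ at $u$ as in Lemma~\ref{lem:unequal}, and put
$Y=Z^e_1$. For every other edge $f$ at $u$, we have
$Y=Z^{ef}_{10}+Z^{ef}_{11}$. If $Z^{ef}_{10}$ is the zero polynomial, then
$Z^{ef}_{11}/Y=1$. Otherwise, \eqref{eq:sides} and
Lemma~\ref{lem:compatible} give
\[
 \arg Z^{ef}_{10}-\arg Z^{ef}_{00}<\pi,\qquad
 \arg Z^{ef}_{11}-\arg Z^{ef}_{10}<\pi.
\]
Combining these inequalities with \eqref{eq:gap}, we find
\[
 0<\arg Z^{ef}_{11}-\arg Z^{ef}_{10}<\pi.
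\]
Thus $R=Z^{ef}_{11}(\zeta)/Z^{ef}_{10}(\zeta)$ lies in the upper
half-plane, and so does
\[
 \frac{Z^{ef}_{11}(\zeta)}{Y(\zeta)}=\frac{R}{1+R}.
\]
By the choice of $e$, this second case occurs for at least one $f$.
Summing over the edges $f\ne e$ at $u$, we obtain
\begin{equation}\label{eq:current}
 \im\sum_f\frac{Z^{ef}_{11}(\zeta)}{Y(\zeta)}>0.
\end{equation}

Every configuration with $\varphi_e=1$ satisfies
$\sum_f\varphi_f=\varepsilon(\beta_u+kd_u)-1$, with the same range of $f$.
Multiplying by its term in $Y$ and summing gives
\[
 \sum_fZ^{ef}_{11}(t)=(\varepsilon\beta_u-1)Y(t)+\varepsilon d_u\,tY'(t).
\]
Hence \eqref{eq:current} becomes
\begin{equation}\label{eq:balance}
 \varepsilon d_u\,\im\frac{\zeta Y'(\zeta)}{Y(\zeta)}>0.
\end{equation}
Since $Y\in\PP$, we can write $Y=Ct^s\prod_i(1+\lambda_it)$ with
$\lambda_i>0$. Then
\[
 \im\frac{\zeta Y'(\zeta)}{Y(\zeta)}
 =\sum_i\frac{\lambda_i\im\zeta}{|1+\lambda_i\zeta|^2}\ge0.
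\]
Together with \eqref{eq:balance}, this proves $\varepsilon d_u>0$. Every
tail is therefore a source, and every head is a sink.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

Both theorems are trivial if a weight is identically zero. Otherwise,
write the generating polynomial of each weight as
\begin{equation}\label{eq:factor}
 \sum_jw_e(j)t^j=C_et^{s_e}\prod_{i=1}^{r_e}(1+x_{e,i}t).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:heights}]
If $r_e=0$, replace $e$ by the equation $\ell_e=s_e$. If $r_e\ge1$,
replace $e$ by a directed path of $r_e$ edges carrying the numbers
$x_{e,i}$. Give its first edge the parameters $(b_e-s_e,c_e)$ and the
others $(0,0)$. The forms on the path then sum to $\ell_e-s_e$.

For fixed $(h,k)$, the admissible heights on the new vertices of this path
correspond to the zero-one vectors of length $r_e$ with sum
$\ell_e(h,k)-s_e$. By \eqref{eq:factor}, summing over them gives
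$w_e(\ell_e(h,k))/C_e$. The resulting height system thus has finitely many
configurations, and its polynomial is the sum in the theorem divided by
$\prod_eC_e$. Proposition~\ref{prop:heights} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:flows}]
We first prove (ii). We may assume that at least two values of $k$
contribute, since otherwise the sum is a monomial or zero. Then the
entries of $d$, and hence those of $\beta$, sum to zero on each component
of $G$. Using a spanning forest, choose $b,c\in\ZZ^E$ with
$\partial b=\beta$ and $\partial c=d$. A flow $\varphi$ has excess
$\beta+kd$ exactly when $\varphi-b-kc$ is a circulation.

Embed $G$ in the plane. By planar duality, every integer circulation has
the form
\[
 e\longmapsto h(\text{face to the left of }e)-h(\text{face to the right of }e)
\]
for an integer-valued function $h$ on the faces, unique up to a constant.
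Conversely, every such $h$ gives a circulation. The flows with excess
$\beta+kd$ are therefore exactly the vectors $(\ell_e(h,k))_{e\in E}$ on
the dual graph. Only finitely many pairs $(h,k)$ contribute, because the
weights have finite support and $\varphi$ determines both $k$ and $h$.
Theorem~\ref{thm:heights} now proves (ii).

For (i), use \eqref{eq:factor} to replace each edge $e$ by $r_e$ parallel
edges carrying the numbers $x_{e,i}$. Subtract from $\beta$ the excess of
the flow $(s_e)_{e\in E}$. Up to a positive factor, the sum in the theorem
is the polynomial of the resulting flow system, which has the same $V$ and
$d$.

If this polynomial were not in $\PP$, there would be a critical flow
system with these $V$ and $d$. By Proposition~\ref{prop:flows}, all its
edges would join sources to sinks. By hypothesis, one of these two sets
has at most two vertices. Apart from isolated vertices and parallel edges,
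the graph would thus be a subgraph of $K_{2,m}$ for some $m$, and so would
be planar. Part (ii), with the weights whose generating polynomials are
$1+x_et$, would give $Z\in\PP$. This contradiction proves (i).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
By \eqref{eq:branden}, it is enough to show that each generating
polynomial belongs to $\PP$.

For (a), take a vertex $p_i$ for each factor and a vertex $q_j$ for each
$0\le j\le n$. Give the edge from $p_i$ to $q_j$ the weight with
generating polynomial $1+a_{ij}t$. A contributing flow with excess $1$ at
every $p_i$ selects one term from each factor. Hence $[y^{\alpha+kd}]f$ is
the value of $K$ with excess $1$ at $p_i$, excess $-\alpha_j-kd_j$ at
$q_j$ for $j\ge1$, and excess $\sum_{j=1}^n(\alpha_j+kd_j)-m$ at $q_0$.
The nonzero entries of the direction are among
\[
 -d_1,\ \ldots,\ -d_n,\ d_1+\cdots+d_n.
\]
If $d$ has at most one negative entry, at most two of these numbers are
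positive. If $n\le4$, there are at most five numbers, so at most two are
positive or at most two are negative. In either case,
Theorem~\ref{thm:flows}(i) applies.

For (b), (c), and (d), give every edge the weight with generating
polynomial $1+t$. In (b), fix a reference orientation, and encode another
orientation by putting $\varphi_e=1$ on the edges where the two agree. Its
outdegree vector is $\partial\varphi$ plus the reference indegree vector,
so Theorem~\ref{thm:flows} applies.

In (c), direct an edge from each row to each column. The matrices are then
the zero-one flows with excess $(r,-s)+k(\rho,-\gamma)$. This direction
has at most two sinks.

In (d), direct all edges from the first vertex class to the second. Apply
Theorem~\ref{thm:flows}(ii) with $\beta=0$, and with $d$ equal to $1$ on
the first class and $-1$ on the second.

Finally, (e) is Theorem~\ref{thm:heights} with $w_e(j)=\binom{n_e}{j}$.
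\end{proof}

\end{document}
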